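\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Ricci forms on complexified symmetric spaces]{A short proof of Bielawski's theorem on Ricci forms of complexified symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\thispagestyle{empty}

This note gives a short proof of the following theorem of Bielawski \cite{B3}.

\begin{theorema}\label{main}
Suppose that $G/K$ is an irreducible symmetric space of compact type, that $K$ is connected and that the action of $G$ is effective. Then every real, exact, $G$-invariant $(1,1)$-form $\rho$ on $X=G^\cx/K^\cx$ is the Ricci form of a $G$-invariant K\"ahler metric on $X$.
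\end{theorema}

\noindent{\em Remarks:} 1. Here $G$ is compact, connected and semisimple, and $G^\cx$, $K^\cx$ are the usual connected complexifications. Irreducibility means that $K$ acts irreducibly on the tangent space $\Fp$ of $G/K$ at the base point.\newline
2. As in \cite{B3}, the metric has a global $G$-invariant potential, and completeness is not asserted.

\medskip

Earlier results cover spaces of rank one \cite{Ste}, group manifolds \cite{B1}, and hermitian symmetric spaces with $\rho=0$ \cite{BG}. The general proof in \cite{B3} reduces the problem to the equation $\det D^2u=f$ on $\Fp$. It does so by a Campbell--Hausdorff expansion of the Levi form, a passage to the non-compact dual, and a computation with restricted roots. The equation is then solved by appeal to \cite{B2}. That paper treats a wider class of equations by means of optimal transport, weak solutions, and Caffarelli's theorems on strict convexity and on $C^{1,\beta}$ and $C^{2,\alpha}$ regularity. For related reductions see \cite{AL,BD,GGM}.

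We arrive at the same equation, but shorten both the reduction and the solution. The reduction comes from one formula for the \emph{first} derivative of an invariant function, and needs neither roots nor the dual space. The equation is solved using the maximum principle and the classical existence theorem for the Dirichlet problem on a bounded convex domain. The latter supplies both the approximate solutions and the smoothness of their limit. No result of \cite{B1,B2,B3} is assumed.

Several ideas are borrowed. The overall plan and the concluding argument of Section \ref{sec:proof} are Bielawski's. So are the use of an exhaustion by balls, of properness, and of the fact that the convex hull of a $K$-orbit contains a ball of comparable radius \cite{B2}. For entire solutions without symmetry, see \cite{CW}. Formula \eqref{liouville} below says that the gradient map pulls the canonical symplectic form of $T^\ast(G/K)$ back to the K\"ahler form. For the quadratic potential this goes back to \cite{GS,LS}. Versions for other convex potentials appear in \cite{KMN} for groups and, via K\"ahler reduction, in \cite[\S 2.2]{BFHMN} for symmetric spaces. We prove it directly.

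\section{Invariant potentials on complexified symmetric spaces}

We first fix notation; see \cite{Hel} for background. Write $\Fg=\Fk\oplus\Fp$, so that $[\Fk,\Fp]\subset\Fp$ and $[\Fp,\Fp]\subset\Fk$, and put $n=\dim\Fp$. We have $n\geq2$, since a one-dimensional $\Fp$ would be an abelian ideal. Let $\langle\,,\rangle$ be minus the Killing form, extended complex-bilinearly to $\Fg^\cx$. It is $\Ad(G^\cx)$-invariant and positive definite on $\Fg$, and $\Fk\perp\Fp$.

By Mostow's decomposition theorem \cite{Mos}, the map
$$\phi:G\times\Fp\to X,\qquad \phi(g,p)=ge^{ip}K^\cx,$$
induces a diffeomorphism $G\times_K\Fp\to X$. Thus the smooth $G$-invariant functions on $X$ are exactly the functions $\hat u$ defined by $\hat u(\phi(g,p))=u(p)$, with $u$ smooth and $K$-invariant on $\Fp$. For real $u$ we put
$$\omega_u=2i\partial\bar\partial\hat u.$$
The symbols $\nabla u$ and $D^2u$ denote the Euclidean gradient and Hessian on $\Fp$.

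Let $\theta=g^{-1}dg$ be the Maurer--Cartan form of $G$. Choose an orthonormal basis of $\Fp$, and let $\theta_j$ and $p_j$ be the corresponding components of $\theta$ and $p$. Let $H\subset T(G\times\Fp)$ be the subbundle on which $\theta$ takes values in $\Fp$. It is complementary to the $K$-orbits, so $d\phi$ maps each fibre of $H$ isomorphically onto a tangent space of $X$. The forms $\theta_j,dp_j$ give a basis of $H^\ast$.

\begin{proposition}\label{formula}
For every smooth $K$-invariant $u:\Fp\to\R$,
\begin{equation}\label{liouville}
\phi^\ast\omega_u=-d\langle\nabla u,\theta\rangle .
\end{equation}
Consequently
\begin{equation}\label{hessian}
\phi^\ast\omega_u|_H=\sum_{j,k}\frac{\partial^2u}{\partial p_j\partial p_k}\,\theta_j\wedge dp_k .
\end{equation}
\end{proposition}

\begin{proof}
Fix $(g,p)$ and put $q=\nabla u(p)$. Invariance of $u$ gives $\langle[p,q],\kappa\rangle=\langle q,[\kappa,p]\rangle=0$ for all $\kappa\in\Fk$. As $[p,q]\in\Fk$, it follows that $[p,q]=0$. Hence $\Ad(e^{isp})$ fixes $q$ for all $s$.

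For $\gamma=ge^{ip}$, the formula for the differential of the exponential map \cite[Thm.~II.1.7]{Hel} gives
$$\gamma^{-1}d\gamma=\Ad(e^{-ip})\,\theta+i\int_0^1\Ad(e^{-isp})\,dp\;ds .$$
Pairing with $q$, we get at the point $(g,p)$
$$\langle q,\gamma^{-1}d\gamma\rangle=\langle q,\theta\rangle+i\,du .$$
Translation by $\gamma$ identifies $\Fg^\cx/\Fk^\cx$ complex-linearly with $T_{\gamma K^\cx}X$, and $\langle q,\cdot\rangle$ vanishes on $\Fk^\cx$. So the left-hand side is the pull-back by $\phi$ of a complex-linear functional on $T_{\gamma K^\cx}X$. By the right-hand side, the imaginary part of this functional is $d\hat u$. The functional is therefore $2i\partial\hat u$, and we have, on all of $G\times\Fp$,
$$\phi^\ast(2i\partial\hat u)=\langle\nabla u,\theta\rangle+i\,du .$$
Applying $d$ gives \eqref{liouville}. Finally, on $H$ the form $d\theta=-\frac12[\theta,\theta]$ takes values in $[\Fp,\Fp]\subset\Fk$. Thus $\langle\nabla u,d\theta\rangle$ vanishes on $H$, and \eqref{hessian} follows.
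\end{proof}

\begin{corollary}\label{kahler}
Let $E(p)=|p|^2/2$. If $u$ is smooth and $K$-invariant and $D^2u>0$ everywhere, then $\omega_u$ is a $G$-invariant K\"ahler form, and
$$\omega_u^n=\widehat{\det D^2u}\;\,\omega_E^n .$$
\end{corollary}

\begin{proof}
The $n$-th power of \eqref{hessian} is $n!\det D^2u\;\theta_1\wedge dp_1\wedge\dots\wedge\theta_n\wedge dp_n$. This proves the identity and shows that $\omega_u$ is nowhere degenerate. As $X$ is connected, the hermitian form associated with $\omega_u$ has constant signature, so it suffices to check positivity at $\phi(1,0)$. There $d\phi$ sends $(\xi,\eta)\in\Fp\oplus\Fp$ to $V=\xi+i\eta\in\Fp^\cx$, and $iV$ corresponds to $(-\eta,\xi)$. By \eqref{hessian},
$$\omega_u(V,iV)=D^2u(\xi,\xi)+D^2u(\eta,\eta)>0\qquad\text{for }V\neq0. \qedhere$$
\end{proof}

\section{Monge--Amp\`ere equation on an irreducible representation}

In this section $K\subset O(n)$ is any compact group acting irreducibly on $\R^n$, $n\geq2$, and $B_r$ is the open ball of radius $r$ about $0$. We shall prove the following case of the results of \cite{B2}.

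\begin{theorem}\label{entire}
For every smooth positive $K$-invariant function $f$ on $\R^n$, there is a smooth $K$-invariant function $u$ on $\R^n$ with $D^2u>0$ and $\det D^2u=f$.
\end{theorem}

The only result on nonlinear equations that we quote is the classical one of Alexandrov, Pogorelov and Cheng--Yau \cite{Pog,CY}.\footnote{No smoothness or strict convexity of $\partial U$ is required. An account of the theory is in \cite[\S\S 2.1--2.3]{DF}: the solutions on smooth uniformly convex domains exhausting $U$ converge uniformly, and Pogorelov's interior estimate leads to smoothness of the limit.}

\begin{theorem}[Dirichlet problem]\label{dirichlet}
Let $U\subset\R^n$ be a bounded convex open set, $f$ a smooth positive function on $\R^n$, and $t\in\R$. There is a convex $v\in C^\infty(U)\cap C(\overline U)$ with $\det D^2v=f$ in $U$ and $v=t$ on $\partial U$.
\end{theorem}

Note that $D^2v>0$, since $v$ is convex and $f>0$. We need two elementary lemmas. The first is the usual comparison principle.

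\begin{lemma}\label{compare}
Let $U$ be bounded and open, and let $v,w\in C^2(U)\cap C(\overline U)$ satisfy $D^2v>0$ and $\det D^2v\geq\det D^2w$. Then $v-w$ attains its maximum on $\partial U$. In particular, two convex solutions of $\det D^2v=f>0$ satisfy
\begin{equation}\label{stable}
\max_{\overline U}|v-w|=\max_{\partial U}|v-w| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\epsilon>0$. At an interior maximum of $(1+\epsilon)v-w$ we would have $D^2w\geq(1+\epsilon)D^2v>0$, and so $\det D^2w>\det D^2v$, which is impossible. Now let $\epsilon\to0$.
\end{proof}

The second is a quantitative form of \cite[Lemma 1.1]{B2}. Its proof is the averaging argument familiar from John's ellipsoid theorem.

\begin{lemma}\label{round}
If $u$ is a continuous, convex, $K$-invariant function on $\overline{B}_R$, then
$$u(y)\leq u(x)\qquad\text{whenever}\quad n|y|\leq|x|\leq R .$$
\end{lemma}

\begin{proof}
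We may assume $x\neq0$. Let $dk$ be the Haar probability measure on $K$. The vector $\int kx\,dk$ is fixed by $K$, so it is zero. The operator $z\mapsto\int\langle kx,z\rangle\,kx\,dk$ is symmetric, commutes with $K$ and has trace $|x|^2$, so by irreducibility it is multiplication by $|x|^2/n$. Hence the function
$$m(k)=1+n\langle kx,y\rangle/|x|^2\geq0$$
satisfies $\int m\,dk=1$ and $\int m(k)\,kx\,dk=y$. By Jensen's inequality, $u(y)\leq\int m(k)\,u(kx)\,dk=u(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entire}]
For each integer $j\geq n$, solve the Dirichlet problem on $B_j$ with boundary value $0$. The solution is unique by \eqref{stable}, hence $K$-invariant. Add a constant to it to obtain a solution $u_j$ with $u_j(0)=0$.

For $0<r\leq j$, let $a_r$ and $b_r$ be the minimum and maximum of $f^{1/n}$ on $\overline B_r$. Apply Lemma \ref{compare} on $B_r$ to the pairs $(v,w)=(b_rE,u_j)$ and $(u_j,a_rE)$, where $E(x)=|x|^2/2$. In both cases $v-w$ vanishes at the origin, so its maximum on $\partial B_r$ is non-negative:
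$$\min_{\partial B_r}u_j\leq\frac{b_rr^2}{2},\qquad\qquad \max_{\partial B_r}u_j\geq\frac{a_rr^2}{2}.$$
Lemma \ref{round} turns these into bounds that are independent of $j$:
\begin{equation}\label{bounds}
0\leq u_j\leq\frac{b_rr^2}{2}\quad\text{on }B_{r/n},\qquad\qquad u_j\geq\frac{a_1}{2}\quad\text{on }\partial B_n .
\end{equation}

By the first bound, the convex functions $u_j$ are locally uniformly bounded, and therefore locally uniformly Lipschitz. A subsequence converges locally uniformly to a convex $K$-invariant function $u$ on $\R^n$ with $u(0)=0$. The second bound and convexity give $u(x)\geq a_1|x|/(2n)$ for $|x|\geq n$.

Thus, for each $t>0$, the set $U=\{u<t\}$ is bounded, open and convex, and $u=t$ on $\partial U$. Let $v$ be the solution on $U$ with boundary value $t$ given by Theorem \ref{dirichlet}. For large $j$ we have $\overline U\subset B_j$, and \eqref{stable} gives, along the subsequence,
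$$\max_{\overline U}|u_j-v|=\max_{\partial U}|u_j-u|\longrightarrow0 .$$
So $u=v$ on $U$. These sets exhaust $\R^n$ as $t\to\infty$. Hence $u$ is smooth everywhere, with $D^2u>0$ and $\det D^2u=f$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The connected group $K^\cx$ preserves $\langle\,,\rangle$ on $\Fp^\cx$, so it acts there with determinant $1$. Hence $X$ carries a nowhere vanishing $G^\cx$-invariant holomorphic $n$-form $\sigma$. Put $\mu=i^{n^2}\sigma\wedge\bar\sigma$. The Ricci form of any K\"ahler form $\omega$ on $X$ is then $-i\partial\bar\partial\log(\omega^n/\mu)$. By Corollary \ref{kahler}, $\omega_E$ is an invariant K\"ahler form, so $\omega_E^n=\hat F\mu$ for some smooth positive $K$-invariant function $F$ on $\Fp$.

The function $\hat E$ is a strictly plurisubharmonic exhaustion of $X$. Therefore every smooth $\bar\partial$-closed $(0,1)$-form on $X$ is $\bar\partial$-exact \cite[\S 5.2]{Hor}. Write $\rho=d\alpha$ with $\alpha$ real. Since $\rho$ has type $(1,1)$, we have $\bar\partial\alpha^{0,1}=0$. So $\alpha^{0,1}=\bar\partial\psi$ for a smooth function $\psi$, and
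$$\rho=\partial\bar\partial(\psi-\bar\psi)=-i\partial\bar\partial(-2\operatorname{Im}\psi).$$
Averaging over $G$ gives $\rho=-i\partial\bar\partial\hat h$, with $h$ real, smooth and $K$-invariant on $\Fp$.

Now apply Theorem \ref{entire} to the action of $K$ on $\Fp$, with $f=e^h/F$. It gives a smooth $K$-invariant $u$ with $D^2u>0$ and $F\det D^2u=e^h$. By Corollary \ref{kahler}, $\omega_u$ is a $G$-invariant K\"ahler form and $\omega_u^n=e^{\hat h}\mu$. Its Ricci form is $-i\partial\bar\partial\hat h=\rho$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AL} H. Azad and J.-J. Loeb, `Plurisubharmonic functions and K\"ahlerian metrics on complexification of symmetric spaces', {\it Indag. Math. (N.S.)} 3 (1992), 365--375.

\bibitem{BFHMN} T. Baier, A.C. Ferreira, J. Hilgert, J.M. Mour\~ao and J.P. Nunes, `Fibering polarizations and Mabuchi rays on symmetric spaces of compact type', arXiv:2404.19697.

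\bibitem{B1} R. Bielawski, `K\"ahler metrics on $G^\cx$', {\it J. Reine Angew. Math.} 559 (2003), 123--136.

\bibitem{B2} R. Bielawski, `Entire invariant solutions to Monge-Amp\`ere equations', {\it Proc. Amer. Math. Soc.} 132 (2004), 2679--2682; arXiv:math/0212205.

\bibitem{B3} R. Bielawski, `Prescribing Ricci curvature on complexified symmetric spaces', {\it Math. Res. Lett.} 11 (2004), 435--441.

\bibitem{BD} O. Biquard and T. Delcroix, `Ricci flat K\"ahler metrics on rank two complex symmetric spaces', {\it J. \'Ec. polytech. Math.} 6 (2019), 163--201.

\bibitem{BG} O. Biquard and P. Gauduchon, `La m\'etrique hyperk\"ahl\'erienne des orbites coadjointes de type sym\'etrique d'un groupe de Lie complexe semi-simple', {\it C. R. Acad. Sci. Paris S\'er. I} 323 (1996), 1259--1264.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, `On the regularity of the Monge-Amp\`ere equation $\det(\partial^2u/\partial x_i\partial x_j)=F(x,u)$', {\it Comm. Pure Appl. Math.} 30 (1977), 41--68.

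\bibitem{CW} K.-S. Chou and X.-J. Wang, `Entire solutions of the Monge-Amp\`ere equation', {\it Comm. Pure Appl. Math.} 49 (1996), 529--539.

\bibitem{DF} G. De Philippis and A. Figalli, `The Monge-Amp\`ere equation and its link to optimal transportation', {\it Bull. Amer. Math. Soc.} 51 (2014), 527--580; arXiv:1310.6167.

\bibitem{GGM} P.M. Gadea, J.C. Gonz\'alez-D\'avila and I.V. Mykytyuk, `Invariant Ricci-flat K\"ahler metrics on tangent bundles of compact symmetric spaces', arXiv:1903.00044.

\bibitem{GS} V. Guillemin and M. Stenzel, `Grauert tubes and the homogeneous Monge-Amp\`ere equation', {\it J. Differential Geom.} 34 (1991), 561--570.

\bibitem{Hel} S. Helgason, {\sl Differential geometry, Lie groups, and symmetric spaces}, Academic Press, New York, 1978.

\bibitem{Hor} L. H\"ormander, {\sl An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

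\bibitem{KMN} W.D. Kirwin, J.M. Mour\~ao and J.P. Nunes, `Complex time evolution in geometric quantization and generalized coherent state transforms', {\it J. Funct. Anal.} 265 (2013), 1460--1493.

\bibitem{LS} L. Lempert and R. Sz\H{o}ke, `Global solutions of the homogeneous complex Monge-Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds', {\it Math. Ann.} 290 (1991), 689--712.

\bibitem{Mos} G.D. Mostow, `Some new decomposition theorems for semi-simple groups', {\it Mem. Amer. Math. Soc.} 14 (1955), 31--54; `On covariant fiberings of Klein spaces', {\it Amer. J. Math.} 77 (1955), 247--278.

\bibitem{Pog} A.V. Pogorelov, {\sl The Minkowski multidimensional problem}, Winston, Washington, 1978.

\bibitem{Ste} M.B. Stenzel, `Ricci-flat metrics on the complexification of a compact rank one symmetric space', {\it Manuscripta Math.} 80 (1993), 151--163.

\end{thebibliography}

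\end{document}
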